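\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cl}{Claim}
\newtheorem{remark}{Remark}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\mathsf{N}}

\title{Near-Optimal Online Matchings with Few Reassignments in the Weighted Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{frontmatter}

\begin{abstract}
We study bipartite matching in which servers are known in advance, clients arrive one at a time, and earlier clients may be reassigned. After every arrival, the matching must have at least $1-\eps$ times the maximum weight. The \emph{recourse} is the number of changes made to the matching. How must the amortized recourse grow as $\eps$ decreases? The known bounds that depend only on $\eps$ are at least linear in $1/\eps$, even without weights.

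We answer this question for weighted matching up to a logarithmic factor. We give a deterministic polynomial-time algorithm with amortized recourse $O(\eps^{-1/2}\log\frac1\eps)$, independent of the number of clients and of the weights. We also show that $\Omega(\eps^{-1/2})$ is necessary, even if the whole input is known in advance. The upper bound extends to matroid constraints and to servers with gross-substitutes valuations. It does not extend to submodular valuations, which can force recourse $\Omega(1/\eps)$. Without weights, we improve the bound $O(1/\eps)$ of Bosek, Leniowski, Sankowski, and Zych (FOCS 2014) to $O(\log^2\frac1\eps)$. The analysis resembles the level-partition argument that Nasre, Nimbhorkar, and Ranjan use for critical matchings with ties.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Online matching models the assignment of jobs to machines and of requests to content servers. If decisions are irrevocable, no algorithm can guarantee more than a $1-\frac1e$ fraction of the optimum~\cite{KVV}. In many applications, a decision can be revised at a cost: a running job can be migrated, and a stream can be handed to another server. Grove, Kao, Krishnan, and Vitter~\cite{GKKV} introduced a model in which these revisions are counted. Assignments often differ in value, and a small loss of value is often acceptable. It is therefore natural to ask how many revisions a nearly optimal weighted matching requires.

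In this work, we determine that number up to a logarithmic factor. Formally, the input is a bipartite graph $G=(\AA\cup\BB,E)$. The \emph{clients} $\AA=\{a_1,\ldots,a_n\}$ arrive in this order, each with its incident edges, and the \emph{servers} $\BB$ are present throughout. The number $n$ is not known in advance. For a set $Y$ of clients, $E(Y)$ denotes the set of their edges.

The constraints and values on the server side are described by a function $f:2^E\to\mathbb{R}\cup\{-\infty\}$ with $f(\emptyset)=0$. The algorithm may evaluate $f$ on sets of edges that have been revealed. A \emph{matching of $Y$} is a set $M\subseteq E(Y)$ that has at most one edge at each client and satisfies $f(M)>-\infty$. We write $\OPT(Y)$ for the maximum of $f(M)$ over the matchings of $Y$, and $\OPT_t$ for $\OPT(\{a_1,\ldots,a_t\})$. In \emph{ordinary weighted matching}, $f(M)$ is the total weight of $M$ if $M$ has at most one edge at each server, and is $-\infty$ otherwise.

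\begin{definition}[Recourse]
Let $M^{(t)}$ be a matching of $\{a_1,\ldots,a_t\}$ for each $t$, with $M^{(0)}=\emptyset$. This sequence is \emph{$(1-\eps)$-optimal} if $f(M^{(t)})\ge(1-\eps)\OPT_t$ for every $t$. Its \emph{recourse} is $\sum_{t=1}^n|M^{(t)}\oplus M^{(t-1)}|$, and its \emph{amortized recourse} is the recourse divided by $n$.
\end{definition}

\begin{definition}[Substitutes]\label{def:subst}
The function $f$ is \emph{M$^\natural$-concave} if, for all $S,T\subseteq E$ and $e\in S\setminus T$,
\[
f(S)+f(T)\le\max\Big\{f(S-e)+f(T+e),\ \max_{e'\in T\setminus S}\big(f(S-e+e')+f(T+e-e')\big)\Big\}.
\]
\end{definition}

Ordinary weighted matching gives an M$^\natural$-concave function. So does the weight function on the independent sets of any matroid on $E$, which covers server capacities and shared capacities on a hierarchy of servers. So does a sum of gross-substitutes valuations~\cite{KC}, one for each server~\cite{FY,Murota}.

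\medskip
\noindent\textbf{Recourse without weights:}
Bernstein, Holm, and Rotenberg~\cite{BHR} maintain a maximum-size matching with amortized recourse $O(\log^2 n)$, and Buchbinder \textit{et al.}~\cite{BGHKS} extend this to matroid constraints. For $(1-\eps)$-optimal matchings, Bosek \textit{et al.}~\cite{BLSZ} obtain $O(1/\eps)$, independent of $n$. The lower bound of~\cite{GKKV}, applied with $n<1/\eps$, gives only $\Omega(\log\frac1\eps)$. To our knowledge, this exponential gap in the dependence on $\eps$ has remained open.

\medskip
\noindent\textbf{Recourse in the presence of weights:}
With weights, maintaining an exact optimum can require amortized recourse $\Omega(n)$ (see Section~\ref{sec:lower}). Thus, approximation is essential. A $(1-\eps)$-optimal matching can be maintained by auctions~\cite{Bertsekas,ZH} or by periodic rebuilding~\cite{GP,SS,BCDLST}. The recourse bounds that we know of for these methods are all at least linear in $1/\eps$. If the recourse of each individual arrival is bounded, this linear dependence is unavoidable for deterministic algorithms~\cite{SKLA}. The question is whether it persists under amortization.

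\medskip
\noindent\textbf{Our contribution:}
We show that the correct dependence is on $\sqrt{1/\eps}$. Throughout, $0<\eps\le\frac12$.

\begin{theorem}\label{thm:main}
For every M$^\natural$-concave $f$, and in particular for ordinary weighted matching with arbitrary weights, a deterministic polynomial-time online algorithm maintains a $(1-\eps)$-optimal matching with amortized recourse $O(\eps^{-1/2}\log\frac1\eps)$.
\end{theorem}

Amortized recourse $\Omega(\eps^{-1/2})$ is necessary for ordinary weighted matching, even for an algorithm that knows the input in advance (Theorem~\ref{thm:lower}). For two servers with coverage valuations, $\Omega(1/\eps)$ is necessary (Theorem~\ref{thm:coverage}). Hence, the substitutes condition in Theorem~\ref{thm:main} cannot be weakened to submodularity. Without weights, the improvement is exponential.

\begin{theorem}\label{thm:card}
For ordinary matching with unit weights, a deterministic polynomial-time online algorithm maintains a $(1-\eps)$-optimal matching with amortized recourse $O(\log^2\frac1\eps)$.
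\end{theorem}

Our analysis resembles the proof scheme of Nasre, Nimbhorkar, and Ranjan~\cite{NNR} for stable matching with ties and lower quotas. They break ties by a small promotion, clone the vertices, and partition the clones into levels. They show that no edge descends by more than one level, and then count clones level by level to obtain a global guarantee. We give a small promotion to the edges already in use, and define levels by the difference between two price vectors. The absence of steep edges forces the higher levels to shrink geometrically.

\medskip
\noindent\textbf{Challenges in our setting:}
\begin{enumerate}
\item In an auction with increment $\eps$, a price may rise $1/\eps$ times. Charging each reassignment to a price increase therefore gives only a linear bound. We compare the algorithm's prices with those of an auxiliary market, and balance two error terms of order $\sqrt\eps$.
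\item Geometric decay permits about $\log n$ rounds of halving, and a single new client may lie in the highest level. To remove the dependence on $n$, we insert clients in batches and analyze each batch through clones. Most of a batch then lies in low levels.
\item The weights may span arbitrarily many scales. We show that each client can be ignored after the optimum has doubled $O(\log\frac1\eps)$ times.
\end{enumerate}

\noindent\textbf{Related work:}
For exact unweighted matching, Chaudhuri \textit{et al.}~\cite{CDKL} obtain amortized recourse $O(\log n)$ under random arrival order. Balig\'acs \textit{et al.}~\cite{BBPSZ} show that the bound $O(\log^2n)$ is tight if an adversary may choose the current matching. Gupta, Kumar, and Stein~\cite{GKS} relax the capacities instead of the objective. Shin \textit{et al.}~\cite{SKLA} and Llancam\'an and Soto~\cite{LS} study hard budgets on reassignments.

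The closest earlier arguments are the expansion lemmas of~\cite{BHR,BGHKS}, which bound the lengths of augmenting paths in unweighted instances. Section~\ref{sec:card} is a batched version of that argument, and Lemma~\ref{lem:levels} can be viewed as a weighted counterpart. The promotion of incumbent edges is closely related to Bertsekas's $\eps$-complementary slackness~\cite{Bertsekas}, and delaying updates until the optimum has grown is standard~\cite{GP}. The levels and promotions in~\cite{NNR} have their roots in work of Kavitha~\cite{Kavitha} and Kir\'aly~\cite{Kiraly}.

\section{Preliminaries}\label{sec:prelim}

We write $x^+=\max\{x,0\}$. For vectors, $x^+$, the maximum $x\vee y$, and the minimum $x\wedge y$ are taken coordinatewise. The indicator vector of $S$ is $\one_S$, the all-ones vector is $\one$, and $x(S)=\sum_{i\in S}x_i$.

\subsection{Substitutes and their conjugates}

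Fix a set $X$ of clients and an M$^\natural$-concave $f$. For $\pi\in\mathbb{R}^{E(X)}$, define
\[
\Gamma(\pi)=\max_{S\subseteq E(X)}\big(f(S)-\pi(S)\big).
\]
The function $\Gamma$ is continuous and non-increasing in every coordinate. Restricting $f$, or adding a linear function to it, preserves M$^\natural$-concavity. We use the following standard facts~\cite[Chapters 6--8]{Murota}. \ref{app:ordinary} gives direct proofs of what we need for ordinary weighted matching.

\begin{enumerate}[label=F\arabic*.,ref=F\arabic*]
\item\label{F1} The function $f$ is submodular. In particular, $f(S\cup T)\le f(S)+f(T)$ for disjoint $S$ and $T$.
\item\label{F2} The function $\Gamma$ is L$^\natural$-convex. That is, for all $\pi,\rho$ and all $\alpha\ge0$,
\[
\Gamma\big(\pi\wedge(\rho+\alpha\one)\big)+\Gamma\big((\pi-\alpha\one)\vee\rho\big)\le\Gamma(\pi)+\Gamma(\rho).
\]
\item\label{F3} If $f_1,f_2$ are M$^\natural$-concave on the same ground set and finite at $\emptyset$, then there is a vector $\pi$ with
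\[
\max_S\big(f_1(S)+f_2(S)\big)=\max_S\big(f_1(S)-\pi(S)\big)+\max_S\big(f_2(S)+\pi(S)\big).
\]
A maximizer of $f_1+f_2$ can be found in polynomial time from value oracles~\cite{Murota96}.
\end{enumerate}

\subsection{Prices in the presence of a promotion}

Let $\lambda>0$ and $K\subseteq E(X)$. \emph{Promoting} $K$ means replacing $f(M)$ by $f(M)+\lambda|M\cap K|$. For a price vector $p\in\mathbb{R}^X$, let $\hat p\in\mathbb{R}^{E(X)}$ give every edge the price of its client. Put
\[
\Lambda=\lambda+\max\Big\{0,\max_{e\in E(X)}f(\{e\})\Big\},\qquad Q=[0,\Lambda]^X.
\]

\begin{lemma}\label{lem:dual}
For every $Y\subseteq X$ and $K\subseteq E(X)$,
\[
\max_{M\text{ a matching of }Y}\big(f(M)+\lambda|M\cap K|\big)=\min_{p\in Q}\big(p(Y)+\Gamma(\hat p-\lambda\one_K)\big).
\]
Moreover, $\Gamma(\Lambda\one)=0$.
\end{lemma}

\begin{proof}
If $M$ is a matching of $Y$ and $p\ge0$, then $\hat p(M)\le p(Y)$. Hence, the left side is at most the right side.

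For the converse, apply \ref{F3} with $f_1(S)=f(S)+\lambda|S\cap K|$. Let $f_2(S)=0$ if $S\subseteq E(Y)$ has at most one edge at each client, and $f_2(S)=-\infty$ otherwise. For the resulting $\pi$, let $p_a$ be the maximum of $0$ and the values $\pi_e$ on the edges of $a$. Then $\max_S(f_2(S)+\pi(S))=p(Y)$. Since $\hat p\ge\pi$, the quantity $p(Y)+\Gamma(\hat p-\lambda\one_K)$ is at most the left side.

Finally, replace $p$ by $p\wedge\Lambda\one$. If $p_a\ge\Lambda$, then every edge $e$ of $a$ has price at least $f(\{e\})$ after subtracting the promotion. By \ref{F1}, deleting $e$ from a set does not decrease its value minus its price. Thus, the maximum defining $\Gamma$ is attained without such edges, and the replacement leaves it unchanged. The same reasoning gives $\Gamma(\Lambda\one)=f(\emptyset)=0$.
\end{proof}

\section{Lower bounds on the recourse}\label{sec:lower}

Before describing the algorithm, we show what cannot be achieved. Both lower bounds hold for every sequence of matchings, so knowledge of future clients does not help. The first loads the two ends of a path alternately, as in the lower bound for exact load balancing in~\cite{BHR}.

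\begin{theorem}\label{thm:lower}
Let $\eps\le\frac1{96}$, $L=\lfloor(24\eps)^{-1/2}\rfloor$, and $q\ge1$. There is an instance of ordinary weighted matching with $2Lq$ clients on which every $(1-\eps)$-optimal sequence has amortized recourse at least $(L-1)/2$. All weights lie in $[L,4L]$, and the weight of an edge depends only on its client.
\end{theorem}

\begin{proof}
We take $q$ disjoint copies of the following instance. The servers are $b_0,\ldots,b_L$. For $1\le i\le L$, a client $c_i$ of weight $4L$ is adjacent to $b_{i-1}$ and $b_i$. For $1\le j\le L$, a client $x_j$ of weight $L+j$ is adjacent only to $b_0$ if $j$ is odd, and only to $b_L$ if $j$ is even. The clients $c_i$ of all copies arrive first. Then, in round $j=1,\ldots,L$, the client $x_j$ of every copy arrives.

Consider one copy after round $j$. A matching that omits some $c_i$ covers at most two of the clients $x_1,\ldots,x_j$, so its weight is at most $4L(L-1)+4L=4L^2$. A matching that covers every $c_i$ has room for only one other client. Therefore, the unique optimum covers $x_j$ and all the $c_i$, and has weight $4L^2+L+j\le6L^2$. It assigns every $c_i$ to $b_i$ if $j$ is odd, and to $b_{i-1}$ if $j$ is even. Every other matching loses at least $1$.

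The permitted total loss is at most $6\eps L^2q\le q/4$. Hence, after each round, at least $3q/4$ copies are matched optimally. For any two consecutive rounds, at least $q/2$ copies are optimal after both, and each of them changes at least $2L$ edges in between. The recourse is thus at least $(L-1)Lq$.
\end{proof}

By linearity of expectation, the same bound holds for randomized algorithms that are $(1-\eps)$-optimal only in expectation. Taking $q=1$ shows that an exact optimum can require amortized recourse $\Omega(n)$.

\begin{theorem}\label{thm:coverage}
Let $\eps\le\frac1{16}$ and $L=\lfloor 1/(8\eps)\rfloor$. There is an instance with $2L$ clients and two servers, in which $f$ is the sum of two coverage valuations, such that every $(1-\eps)$-optimal sequence has amortized recourse at least $(L-1)/2$.
\end{theorem}

\begin{proof}
Each of the servers $b_0,b_1$ has its own $L\times L$ grid. It accepts any number of clients, and its value is the number of its cells that they cover. First, clients $c_1,\ldots,c_L$ arrive; $c_i$ covers row $i$ of the grid of the server to which it is assigned. Then $x_1,\ldots,x_L$ arrive. The client $x_j$ is adjacent only to $b_{j\bmod2}$, where it covers columns that no earlier $x_i$ covers: one column if $j=1$, and two otherwise.

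After $x_j$ arrives, assigning all of $x_1,\ldots,x_j$ does not decrease the value. It covers $j$ columns at $b_{j\bmod2}$ and $j-1$ columns at the other server, which we call \emph{favored}. Each $c_i$ then adds $L-j+1$ cells at the favored server and $L-j$ at the other. Thus, a matching loses at least $1$ for every $c_i$ that it does not assign to the favored server.

The permitted loss is at most $2\eps L^2\le L/4$, and the favored server alternates. So each of $x_2,\ldots,x_L$ causes at least $L/2$ clients to change servers. The recourse is at least $(L-1)L$.
\end{proof}

\section{Near-optimal matchings in the weighted setting}\label{sec:weighted}

\subsection{Algorithm}

\subsubsection{Algorithm overview}
The algorithm changes its matching only when the optimum has grown noticeably. It then promotes the edges it currently uses and computes an optimal matching for the promoted objective. The promotion $\lambda$ is about $\eps$ times the optimum per client, so its total effect on the value is small. Clients that arrived when the optimum was far smaller are ignored. The pseudocode is given in Algorithm~\ref{alg:main}.

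\begin{algorithm}[t]
\caption{A $(1-\eps)$-optimal matching with small recourse}\label{alg:main}
\DontPrintSemicolon
set $\delta=\eps/3$, $\omega=\lceil\log_2(1/\delta)\rceil$, $M=\emptyset$, and $\kappa_0=-\infty$\;
\For{each arriving client $a_t$}{
  \lIf{$\OPT_t=0$}{set $\kappa_t=-\infty$ and wait for the next client}
  set $\kappa_t=\lfloor\log_2\OPT_t\rfloor$ and $X(t)=\{a_s: s\le t,\ \kappa_s\ge\kappa_t-\omega\}$\;
  set $\nu_t=\lfloor\log_2|X(t)|\rfloor$ and $\lambda=\delta\,2^{\kappa_t-\nu_t-1}$\;
  \lIf{$\kappa_t\ne\kappa_{t-1}$ or $\nu_t\ne\nu_{t-1}$}{set $K=\emptyset$}
  \lElseIf{$\OPT_t\ge\OPT_{t'}+\delta\,2^{\kappa_t}$}{set $K=M$}
  \lElse{keep $M$ and wait for the next client}
  let $M$ maximize $f(M)+\lambda|M\cap K|$ over the matchings of $X(t)$, and set $t'=t$\;\label{line:update}
}
\end{algorithm}

\subsubsection{Epochs, phases, and running time}
We call the clients in $X(t)$ \emph{active} at time $t$, and call an execution of Line~\ref{line:update} an \emph{update}. An \emph{epoch} is a maximal interval of times on which $\kappa_t$ is finite and constant. Within an epoch, each arrival adds one active client and removes none. A \emph{phase} is a maximal part of an epoch on which $\nu_t$ is also constant. Thus, $\lambda$ is fixed during a phase, and every phase starts with an update in which nothing is promoted.

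Each arrival requires at most two optimizations over matchings. These take polynomial time by \ref{F3}. In the ordinary case, they are maximum-weight bipartite matching computations.

\subsection{Correctness}

We prove the following two properties of Algorithm~\ref{alg:main}:
\begin{enumerate}[label=\Roman*.]
\item The maintained matching is always $(1-\eps)$-optimal.
\item The recourse is $O(n\,\eps^{-1/2}\log\frac1\eps)$.
\end{enumerate}

\begin{lemma}\label{lem:approx}
After the arrival of $a_t$, the matching $M$ satisfies $f(M)\ge(1-\eps)\OPT_t$.
\end{lemma}

\begin{proof}
Assume that $\OPT_t>0$. Let $t'\le t$ be the time of the last update, and put $\kappa=\kappa_t=\kappa_{t'}$. The clients that are inactive at time $t'$ form a prefix $a_1,\ldots,a_s$, possibly empty, with $\OPT_s<2^{\kappa-\omega}\le\delta2^\kappa$. By \ref{F1}, $\OPT(X(t'))\ge\OPT_{t'}-\delta2^\kappa$. The promotion contributes at most $\lambda|X(t')|\le\delta2^\kappa$, so $f(M)\ge\OPT_{t'}-2\delta2^\kappa$. The update rule gives $\OPT_t<\OPT_{t'}+\delta2^\kappa$. Since $2^\kappa\le\OPT_t$ and $\eps=3\delta$, the lemma follows.
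\end{proof}

For the second property, we first analyze one phase. Let $X_1\subsetneq\cdots\subsetneq X_r=X$ be the active sets at its updates, and let $M_1,\ldots,M_r$ be the matchings computed. Put $X_0=M_0=\emptyset$. Then $M_i$ maximizes $f(M)+\lambda|M\cap M_{i-1}|$ over the matchings of $X_i$. Define
\[
P_i=X_i\setminus X_{i-1},\qquad k_i=|P_i|,\qquad N=|X|,\qquad \Delta=\sum_{i=1}^r|M_{i-1}\setminus M_i|.
\]
We call $P_i$ the $i$th \emph{batch}. Our goal is to bound the number $\Delta$ of removed edges. We use $\Gamma$, $\Lambda$, and $Q$ from Section~\ref{sec:prelim} for this $X$ and $\lambda$, and fix a parameter $0<\sigma\le1$.

\subsubsection{Construction of the cloned markets}
This construction is used only in the analysis. Fix a positive integer $J$, and split each client into $J$ clones of mass $1/J$. A batch enters in $J$ steps, with one clone of each of its clients entering in each step. Formally, for $s=(i-1)J+j$ with $1\le i\le r$ and $1\le j\le J$, put
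\[
m^s=\one_{X_{i-1}}+\frac jJ\one_{P_i},\qquad m^0=0,\qquad d^s=m^s-m^{s-1}=\frac1J\one_{P_i}.
\]
We associate two price vectors with step $s$.

\medskip
\noindent\textbf{Promoted prices:}
Let $v^s$ minimize
\[
D_s(p)=m^s\cdot p+\Gamma(\hat p-\lambda\one_{M_{i-1}})
\]
over $p\in Q$. Let $z^s$ record the lowest prices seen so far: $z^0=\Lambda\one$ and $z^s=z^{s-1}\wedge v^s$.

\medskip
\noindent\textbf{Reference prices:}
Let $u^s$ minimize
\[
R_s(p)=m^s\cdot p+\Gamma(\hat p)+\sigma\,m^s\cdot(p-z^s)^+
\]
over $p\in Q$. This market has no promotion. Instead, an extra $\sigma$ fraction of each client $a$ is on offer at the price $z^s_a$. We take $u^0=\Lambda\one$, so $R_0(u^0)=0$ by Lemma~\ref{lem:dual}.

\subsubsection{Partition of the clones into levels}
Fix a step $s$ in batch $i$. Write $u=u^s$, $v=v^s$, $m=m^s$, $K=M_{i-1}$, and $g=u-v$. Place the clones of $a$ at level $\lceil g_a/\lambda\rceil$.

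The reason for this choice is easiest to see for ordinary matching with weights $w$. Suppose that a server $b$ likes the edge $(a,b)$ best at the prices $u$, and likes $(a',b)$ best at the prices $v$ with $K$ promoted. Then
\[
w(a,b)-u_a\ge w(a',b)-u_{a'}\qquad\text{and}\qquad w(a',b)+\lambda-v_{a'}\ge w(a,b)-v_a.
\]
Adding these inequalities gives $g_{a'}\ge g_a-\lambda$. Thus, an exchange from $a$ to $a'$ descends by at most one level; in the terminology of~\cite{NNR}, there is no steep downward edge. The next lemma gives the counting consequence for general $f$. For $\alpha\ge0$, define
\[
T(\alpha)=\sum_{a\in X}m_a\,(g_a-\alpha)^+.
\]

\begin{lemma}\label{lem:levels}
For every $\alpha\ge\lambda$, we have $(1+\sigma)T(\alpha)\le T(\alpha-\lambda)$. Consequently, for every integer $\ell\ge0$,
\[
T(\ell\lambda)\le\frac{2\lambda N}{\sigma}\,(1+\sigma)^{-\ell}.
\]
\end{lemma}

\begin{proof}
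Define
\[
u'=u\wedge(v+\alpha\one),\qquad v'=v\vee\big(u-(\alpha-\lambda)\one\big).
\]
Both vectors lie in $Q$. Put $\pi=\hat u$ and $\rho=\hat v-\lambda\one_K$. Checking edges inside and outside $K$ separately gives
\[
\pi\wedge(\rho+\alpha\one)\le\hat u'\qquad\text{and}\qquad(\pi-\alpha\one)\vee\rho\le\hat v'-\lambda\one_K.
\]
Since $\Gamma$ is non-increasing, \ref{F2} implies
\begin{equation}\label{eq:cross}
\Gamma(\hat u')+\Gamma(\hat v'-\lambda\one_K)\le\Gamma(\hat u)+\Gamma(\hat v-\lambda\one_K).
\end{equation}

We have $u_a-u'_a=(g_a-\alpha)^+$. Whenever this is positive, $u'_a=v_a+\alpha\ge z^s_a$. Hence, the last term of $R_s$ decreases by exactly $\sigma T(\alpha)$ when $u$ is replaced by $u'$. Also, $v'_a-v_a=(g_a-\alpha+\lambda)^+$. As $u$ and $v$ are minimizers,
\begin{align*}
0&\le R_s(u')-R_s(u)=-(1+\sigma)T(\alpha)+\Gamma(\hat u')-\Gamma(\hat u),\\
0&\le D_s(v')-D_s(v)=T(\alpha-\lambda)+\Gamma(\hat v'-\lambda\one_K)-\Gamma(\hat v-\lambda\one_K).
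\end{align*}
Adding these and using~\eqref{eq:cross} proves the first assertion.

The total mass is at most $N$, so $T(0)-T(\lambda)\le\lambda N$. The first assertion with $\alpha=\lambda$ gives $\sigma T(\lambda)\le T(0)-T(\lambda)$. Therefore, $T(0)\le\lambda N+\lambda N/\sigma\le2\lambda N/\sigma$. Applying the first assertion $\ell$ times completes the proof.
\end{proof}

\subsubsection{Recourse of our algorithm}
Define
\[
V=\sum_{s=1}^{rJ}d^s\cdot v^s\qquad\text{and}\qquad\Xi=\sum_{s=1}^{rJ}d^s\cdot(u^s-v^s)^+.
\]
Thus, $V$ is the total promoted price of the clones at the steps in which they enter. We show that every removed edge lowers an upper bound on $V$ by $\lambda$, and that $V$ is nevertheless close to $\OPT(X)$.

\begin{cl}\label{cl:upper}
$V\le\OPT(X)-\lambda\Delta$.
\end{cl}

\begin{proof}
Fix $i$, and let $h(m)=\min_{p\in Q}\big(m\cdot p+\Gamma(\hat p-\lambda\one_{M_{i-1}})\big)$. For a step $s$ in batch $i$, substituting $p=v^s$ gives $h(m^{s-1})\le h(m^s)-d^s\cdot v^s$. Hence, this batch contributes at most $h(\one_{X_i})-h(\one_{X_{i-1}})$ to $V$. By Lemma~\ref{lem:dual},
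\[
h(\one_{X_i})=f(M_i)+\lambda|M_i\cap M_{i-1}|\qquad\text{and}\qquad h(\one_{X_{i-1}})\ge f(M_{i-1})+\lambda|M_{i-1}|.
\]
So the contribution is at most $f(M_i)-f(M_{i-1})-\lambda|M_{i-1}\setminus M_i|$. Sum over $i$ and use $f(M_r)\le\OPT(X)$.
\end{proof}

\begin{cl}\label{cl:lower}
$\OPT(X)\le(1+2\sigma)V+2\Xi+2\Lambda N/J$.
\end{cl}

\begin{proof}
Since $0\le z^s\le z^{s-1}$, every $p\ge0$ satisfies
\[
m^s\cdot(p-z^s)^+\le m^{s-1}\cdot(p-z^{s-1})^++m^{s-1}\cdot(z^{s-1}-z^s)+d^s\cdot p.
\]
Using this with $p=u^{s-1}$, together with $R_s(u^s)\le R_s(u^{s-1})$, we obtain
\begin{equation}\label{eq:step}
R_s(u^s)-R_{s-1}(u^{s-1})\le(1+\sigma)\,d^s\cdot u^{s-1}+\sigma\,m^{s-1}\cdot(z^{s-1}-z^s).
\end{equation}
We sum~\eqref{eq:step} over all steps. The left side sums to $R_{rJ}(u^{rJ})$. This is at least $u^{rJ}(X)+\Gamma(\hat u^{rJ})$, which is at least $\OPT(X)$ by Lemma~\ref{lem:dual} with $K=\emptyset$.

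For the last term of~\eqref{eq:step}, observe that
\[
m^{s-1}\cdot(z^{s-1}-z^s)=m^{s-1}\cdot z^{s-1}-m^s\cdot z^s+d^s\cdot z^s.
\]
As $m^0=0$ and $0\le z^s\le v^s$, these quantities sum to at most $V$.

In the first step of batch $i$, we have $d^s\cdot u^{s-1}\le\Lambda k_i/J$. In every other step, $d^s=d^{s-1}$. Therefore,
\[
\sum_s d^s\cdot u^{s-1}\le\sum_s d^s\cdot u^s+\frac{\Lambda N}J\le V+\Xi+\frac{\Lambda N}J.
\]
Altogether, $\OPT(X)\le(1+\sigma)(V+\Xi+\Lambda N/J)+\sigma V$. The claim follows because $\sigma\le1$.
\end{proof}

It remains to bound $\Xi$. Here, we use the fact that the clones of a batch already carry substantial mass during most of its steps.

\begin{cl}\label{cl:excess}
$\displaystyle\Xi\le\frac\lambda\sigma\Big(5N+2\sum_{i=1}^rk_i\ln\frac N{k_i}\Big)$.
\end{cl}

\begin{proof}
Consider the $j$th step of batch $i$, with $g$ and $T$ as in Lemma~\ref{lem:levels}. Put $x=JN/(jk_i)\ge1$, and let $\ell$ be the least non-negative integer with $(1+\sigma)^\ell\ge x$. Since $\ln(1+\sigma)\ge\sigma/2$, we have $\ell\le1+(2/\sigma)\ln x$. Every client of $P_i$ has mass $j/J$ at this step. By Lemma~\ref{lem:levels},
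\[
\sum_{a\in P_i}g_a^+\le k_i\ell\lambda+\frac Jj\,T(\ell\lambda)\le k_i\ell\lambda+\frac{2\lambda k_i}\sigma\le\frac{\lambda k_i}\sigma\Big(3+2\ln\frac N{k_i}+2\ln\frac Jj\Big).
\]
The contribution of batch $i$ to $\Xi$ is the average of the left side over $j$. The average of $\ln(J/j)$ is at most $1$, since $J!\ge(J/e)^J$. Summing over the batches proves the claim.
\end{proof}

\begin{lemma}\label{lem:phase}
For every $0<\sigma\le1$,
\[
\Delta\le\frac{2\sigma\,\OPT(X)}\lambda+\frac1\sigma\Big(10N+4\sum_{i=1}^rk_i\ln\frac N{k_i}\Big).
\]
\end{lemma}

\begin{proof}
Claims~\ref{cl:upper} and~\ref{cl:lower} give
\[
\lambda\Delta\le\OPT(X)-V\le2\sigma V+2\Xi+\frac{2\Lambda N}J\le2\sigma\,\OPT(X)+2\Xi+\frac{2\Lambda N}J.
\]
Substitute the bound of Claim~\ref{cl:excess}, which does not depend on $J$, and let $J$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:total}
The recourse of Algorithm~\ref{alg:main} is $O(n\,\eps^{-1/2}\log\frac1\eps)$.
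\end{lemma}

\begin{proof}
Consider a phase with parameters $\kappa$ and $\nu$. Since $\OPT(X)<2^{\kappa+1}$ and $N\ge2^\nu$, we have $\OPT(X)/\lambda\le4N/\delta$. Between consecutive updates, $\OPT_t$ grows by at least $\delta2^\kappa$, so $r-1\le1/\delta$.

Let $k=k_2+\cdots+k_r$. This is at most the number of arrivals in the phase. We use the concavity of $y\ln(N/y)$ and the bound $y\ln(N/y)\le N/e$. If $r\ge2$, they give
\[
\sum_{i=1}^rk_i\ln\frac N{k_i}\le\frac Ne+k\ln\frac{(r-1)N}k\le N+k\ln\frac1\delta.
\]
If $r=1$, the sum is zero. Lemma~\ref{lem:phase} with $\sigma=\sqrt\delta$ now yields
\[
\Delta\le\frac{22N+4k\ln(1/\delta)}{\sqrt\delta}.
\]
The number of edges added to the matching during the phase is at most $\sum_i|M_i\setminus M_{i-1}|=\Delta+|M_r|\le\Delta+N$.

Over all phases, the values of $k$ sum to at most $n$. The phases of one epoch have distinct values of $\nu$, so their values of $N$ sum to at most four times the number of clients active at the end of that epoch. Each client is active in at most $\omega+1$ epochs. Hence, over all phases, the values of $N$ sum to at most $4(\omega+1)n$. The total number of additions is therefore $O(n\,\delta^{-1/2}\log\frac1\delta)$. Since the matching starts empty, the recourse is at most twice this number.
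\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:approx} and~\ref{lem:total}.

\section{Near-optimal matchings in the unweighted setting}\label{sec:card}

We now consider ordinary matching with unit weights. The \emph{length} of an augmenting path is the number of clients on it, and $\Nb(Y)$ denotes the set of servers adjacent to a set $Y$ of clients.

\subsection{Algorithm}
Put $\delta=\eps/2$. We keep an arriving client if it increases the size of a maximum matching, and ignore it otherwise. The kept clients form a greedily chosen basis of the transversal matroid. Hence, they can be matched simultaneously, and their number equals the optimum. In this section, $t$ denotes their current number.

The algorithm performs an \emph{update} when the first client is kept. It performs another whenever $t\ge(1+\delta)t'$, where $t'$ is the value of $t$ at the previous update. In an update, it repeatedly augments along a shortest augmenting path, taken over all unmatched kept clients, for as long as there is one of length at most $1/\delta$.

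\subsection{Correctness}
After an update, compare the matching $M$ with one that covers all $t'$ kept clients. Their symmetric difference contains $t'-|M|$ disjoint augmenting paths, each longer than $1/\delta$. Thus, $|M|\ge(1-\delta)t'$, as in~\cite{HK}. Until the next update, $|M|\ge(1-\delta)t/(1+\delta)\ge(1-\eps)t$.

To bound the recourse, fix a power of two $n_0$, and call the updates with $n_0/2<t\le n_0$ a \emph{block}. Since $(1+\delta)^{1/\delta}\ge2$, a block contains at most $2/\delta$ updates. It contains at most $n_0$ augmentations.

\begin{lemma}\label{lem:long}
For every integer $h$ with $2\le h\le1/\delta$, the number of augmentations of length greater than $h$ in a block is at most
\[
n_0\Big(\frac{4\ln(1/\delta)}{h-1}+\frac2h\Big).
\]
\end{lemma}

\begin{proof}
Put $\sigma=4\ln(1/\delta)/(h-1)$. The lemma is immediate if $\sigma>1$. Otherwise, $(1+\sigma)^{h-1}\ge\delta^{-2}$. For the set $C$ of currently matched clients, define
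\[
\Phi(C)=\max_{Z\subseteq C}\big((1+\sigma)|Z|-|\Nb(Z)|\big).
\]
The set $C$ only grows, so $\Phi(C)$ never decreases. By Hall's condition, $0\le\Phi(C)\le\sigma n_0$ during the block.

Consider the moment in an update just before its first augmentation of length greater than $h$. At this moment, every augmenting path is longer than $h$. Let $P$ be the set of clients that become matched during the rest of the update, and let $Z$ attain $\Phi(C)$. Starting with $Y_0=P$, define the levels
\[
S_j=\Nb(Y_j)\setminus\Nb(Z),\qquad Y_{j+1}=\{\text{current partners of the servers in }S_j\}\qquad(0\le j\le h-1).
\]
Every server in $S_j$ is matched, since otherwise there would be an augmenting path of length at most $j+1\le h$. Thus, $|Y_{j+1}|=|S_j|$. The partners of the clients in $Z$ lie in $\Nb(Z)$, so $Y_{j+1}\subseteq C\setminus Z$. Comparing $Z$ with $Z\cup Y_{j+1}$ in the definition of $\Phi(C)$ gives $|S_{j+1}|\ge(1+\sigma)|S_j|$ for $j\le h-2$. Since $|S_{h-1}|\le n_0$, it follows that $|S_0|\le\delta^2n_0$. Therefore,
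\[
\Phi(C\cup P)\ge(1+\sigma)\big(|Z|+|P|\big)-|\Nb(Z)|-|S_0|\ge\Phi(C)+|P|-\delta^2n_0.
\]
The update has at most $|P|$ augmentations longer than $h$. Summing over the updates of the block bounds their total number by $\sigma n_0+2\delta n_0$. Finally, $\delta\le1/h$.
\end{proof}

The total length of the augmenting paths in a block is the sum, over $h\ge0$, of the number of paths longer than $h$. No path is longer than $1/\delta$. By Lemma~\ref{lem:long}, this sum is $O(n_0\log^2\frac1\delta)$. A path of length $\ell$ changes $2\ell-1$ edges, and the values of $n_0$ over all blocks sum to at most $4n$. This proves Theorem~\ref{thm:card}.

\begin{remark}
For $\eps<1/n$, a $(1-\eps)$-optimal matching has maximum size. Thus, Theorem~\ref{thm:card} includes the bound $O(\log^2n)$ of~\cite{BHR} as a special case, without improving it.
\end{remark}

\section{Conclusion}

We have shown that the amortized recourse needed to maintain a $(1-\eps)$-optimal weighted matching under client arrivals lies between $\Omega(\eps^{-1/2})$ and $O(\eps^{-1/2}\log\frac1\eps)$. The upper bound is attained by a deterministic online algorithm for every M$^\natural$-concave objective. The lower bound holds for ordinary matching with full knowledge of the input. Submodular valuations can require $\Omega(1/\eps)$, whereas unit weights require only $O(\log^2\frac1\eps)$.

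We have not determined whether the logarithmic factor in Theorem~\ref{thm:main} is necessary. Nor do we determine the exact power of $\log\frac1\eps$ in the unweighted setting.

\begin{thebibliography}{99}

\bibitem{BBPSZ} J.~Balig\'acs, B.~Bosek, P.~Putra, M.~Soko{\l}owski, and A.~Zych-Pawlewicz. A tight lower bound for malicious online bipartite matching with limited recourse budget. arXiv:2608.22524, 2026.

\bibitem{BCDLST} A.~Bernstein, J.~Chen, A.~Dudeja, Z.~Langley, A.~Sidford, and T.-W.~Tu. Matching composition and efficient weight reduction in dynamic matching. In \emph{SODA}, 2025.

\bibitem{BHR} A.~Bernstein, J.~Holm, and E.~Rotenberg. Online bipartite matching with amortized $O(\log^2n)$ replacements. \emph{Journal of the ACM}, 66(5), 2019.

\bibitem{Bertsekas} D.~P.~Bertsekas. The auction algorithm: A distributed relaxation method for the assignment problem. \emph{Annals of Operations Research}, 14:105--123, 1988.

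\bibitem{BLSZ} B.~Bosek, D.~Leniowski, P.~Sankowski, and A.~Zych. Online bipartite matching in offline time. In \emph{FOCS}, 2014.

\bibitem{BGHKS} N.~Buchbinder, A.~Gupta, D.~Hathcock, A.~R.~Karlin, and S.~Sarkar. Maintaining matroid intersections online. In \emph{SODA}, 2024.

\bibitem{CDKL} K.~Chaudhuri, C.~Daskalakis, R.~D.~Kleinberg, and H.~Lin. Online bipartite perfect matching with augmentations. In \emph{INFOCOM}, 2009.

\bibitem{FY} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28(3):463--469, 2003.

\bibitem{GKKV} E.~F.~Grove, M.-Y.~Kao, P.~Krishnan, and J.~S.~Vitter. Online perfect matching and mobile computing. In \emph{WADS}, 1995.

\bibitem{GKS} A.~Gupta, A.~Kumar, and C.~Stein. Maintaining assignments online: Matching, scheduling, and flows. In \emph{SODA}, 2014.

\bibitem{GP} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. In \emph{FOCS}, 2013.

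\bibitem{HK} J.~E.~Hopcroft and R.~M.~Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM Journal on Computing}, 2(4):225--231, 1973.

\bibitem{KVV} R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{Kavitha} T.~Kavitha. A size-popularity tradeoff in the stable marriage problem. \emph{SIAM Journal on Computing}, 43(1):52--71, 2014.

\bibitem{KC} A.~S.~Kelso and V.~P.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem{Kiraly} Z.~Kir\'aly. Linear time local approximation algorithm for maximum stable marriage. \emph{Algorithms}, 6(3):471--484, 2013.

\bibitem{LS} M.~Llancam\'an and J.~A.~Soto. Deterministic online matching under short augmenting paths and restricted vertex reassignments. arXiv:2609.19001, 2026.

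\bibitem{Murota96} K.~Murota. Valuated matroid intersection II: Algorithms. \emph{SIAM Journal on Discrete Mathematics}, 9(4):562--576, 1996.

\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{NNR} M.~Nasre, P.~Nimbhorkar, and K.~Ranjan. Critical relaxed-stable matchings with ties in the many-to-many setting. arXiv preprint, 2023. Preliminary version in \emph{WG}, 2023.

\bibitem{SKLA} Y.~Shin, K.~Kim, S.~Lee, and H.-C.~An. Online graph matching problems with a worst-case reassignment budget. arXiv:2003.05175, 2020.

\bibitem{SS} N.~Solomon and S.~Solomon. A generalized matching reconfiguration problem. In \emph{ITCS}, 2021.

\bibitem{ZH} D.~W.~Zheng and M.~Henzinger. Multiplicative auction algorithm for approximate maximum weight bipartite matching. In \emph{IPCO}, 2023.

\end{thebibliography}

\appendix

\section{The preliminaries for ordinary weighted matching}\label{app:ordinary}

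For ordinary weighted matching, the proof of Theorem~\ref{thm:main} needs no discrete convex analysis. Let $w$ be the edge weights. The inequality in \ref{F1} is immediate, and
\[
\Gamma(\pi)=\sum_{b\in\BB}\Gamma_b(\pi),\qquad\text{where}\quad\Gamma_b(\pi)=\max\Big\{0,\ \max_{e\in E(X),\,e\ni b}(w_e-\pi_e)\Big\}.
\]

To verify \ref{F2}, fix $b$ and put $x=\Gamma_b(\pi)$ and $y=\Gamma_b(\rho)$. Since $x,y,\alpha\ge0$,
\[
\Gamma_b\big(\pi\wedge(\rho+\alpha\one)\big)\le\max\{x,y-\alpha\}\qquad\text{and}\qquad\Gamma_b\big((\pi-\alpha\one)\vee\rho\big)\le\min\{x+\alpha,y\}.
\]
The two right sides add up to $x+y$. Summing over $b$ gives \ref{F2}.

In the proof of Lemma~\ref{lem:dual}, \ref{F3} is used only to find $p\ge0$ for which $p(Y)+\Gamma(\hat p-\lambda\one_K)$ equals the promoted optimum. Take an optimal solution of the dual of the bipartite matching linear program on $Y\cup\BB$ with weights $w+\lambda\one_K$. Let $p_a$ be its value at $a\in Y$, and set $p_a=\Lambda$ for $a\notin Y$. Dual feasibility shows that $\Gamma_b(\hat p-\lambda\one_K)$ is at most the dual value at $b$. The required equality follows from Egerv\'ary's theorem.

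\end{document}
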